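\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hE}{\hat E}
\newcommand{\hH}{\hat H}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\title[Transmission eigenvalues for anisotropic Maxwell equations]{Discreteness and the Weyl Law for the Transmission Eigenvalues of Anisotropic Maxwell Equations}
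\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transmission eigenvalues of Maxwell's equations in a $C^1$ domain, for bounded anisotropic coefficients that are continuous at the boundary. Under the complementing conditions alone, we prove that either every complex number is an eigenvalue, or the spectrum is discrete and obeys the Weyl law. The second case holds after an arbitrarily small scaling of the coefficients. It also holds under an algebraic condition on their boundary values, which we show to be necessary and sufficient for a resolvent estimate along a ray. This extends a theorem of Cakoni and Nguyen, in which the coefficients are $C^1$ near the boundary and isotropic on it; the Weyl law is new in their setting as well. For Lipschitz domains and merely bounded coefficients, well-posedness at one frequency already implies the Weyl law. Finally, we show that none of the three contrast conditions of Cakoni and Nguyen can be dropped, and that the direct anisotropic analogue of their theorem is false.
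\end{abstract}

\maketitle

\section{Introduction}

At certain frequencies, a penetrable obstacle is almost invisible to some incident waves. These frequencies are eigenvalues of a boundary value problem posed inside the obstacle, which goes back to \cite{Kirsch, CM}. The sampling methods of inverse scattering have to avoid them, and at the same time they carry information on the material. One therefore wants to know whether they form a discrete set, and how they are distributed. Since the problem is not self-adjoint, general principles answer neither question. Accounts of the subject can be found in \cite{CCH, CV}.

We address both questions for electromagnetic waves. Throughout, $\Omega\subset\mR^3$ is a bounded Lipschitz open set with outward unit normal $\nu$, and $\eps,\mu,\heps,\hmu\in[L^\infty(\Omega)]^{3\times3}$ are real, symmetric and uniformly elliptic. One calls $\omega\in\mC$ a \emph{transmission eigenvalue} if some non-zero $U=(E,H,\hE,\hH)\in[L^2(\Omega)]^{12}$ satisfies
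\begin{equation}\label{sys}
\left\{\begin{array}{l}\nabla\times E=i\omega\mu H\\[3pt] \nabla\times H=-i\omega\eps E\end{array}\right.\text{ in }\Omega,\qquad
\left\{\begin{array}{l}\nabla\times \hE=i\omega\hmu \hH\\[3pt] \nabla\times \hH=-i\omega\heps \hE\end{array}\right.\text{ in }\Omega,
\end{equation}
\begin{equation}\label{bdry}
(E-\hE)\times\nu=(H-\hH)\times\nu=0\quad\text{on }\partial\Omega.
\end{equation}
Let $X$ be the space of all $U\in[H(\curl,\Omega)]^4$ that satisfy \eqref{bdry}. We write \eqref{sys} as $L_\omega U=0$, with $L_\omega:X\to[L^2(\Omega)]^{12}$ given in Section~\ref{sect-notation}.

We say that \emph{the spectrum is discrete} if the transmission eigenvalues have no accumulation point in $\mC$ and the non-zero ones have finite algebraic multiplicity. In that case $N(t)$ counts, with multiplicity, those with $0<|\omega|\le t$. The \emph{Weyl law} is the statement
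\begin{equation}\label{weyl}
N(t)=\big(\mathbf c(\eps,\mu)+\mathbf c(\heps,\hmu)\big)t^3+o(t^3)\quad\text{as }t\to\infty,
\end{equation}
where
\[
\mathbf c(\eps,\mu)=\frac1{12\pi^3}\int_\Omega\int_{\mathbb S^2}\big(\sigma_1^{-3/2}+\sigma_2^{-3/2}\big)\,d\xi\,dx,
\]
and $\sigma_1(x,\xi),\sigma_2(x,\xi)$ are the positive eigenvalues of $v\mapsto-\eps^{-1}\big(\xi\times\mu^{-1}(\xi\times v)\big)$. For scalar coefficients, $\mathbf c(\eps,\mu)=\frac2{3\pi^2}\int_\Omega(\eps\mu)^{3/2}$.

Three more notions enter the main theorem. A coefficient $m$ is \emph{continuous at the boundary} if for each $x\in\partial\Omega$ there is a matrix $m(x)$ with $\|m-m(x)\|_{L^\infty(\Omega\cap B_r(x))}\to0$ as $r\to0$. For such $m$, for $\Omega$ of class $C^1$, and for $\xi\in\mR^3$ tangent to $\partial\Omega$ at $x$, put
\[
q_m(x,\xi)=(m\nu\cdot\nu)(m\xi\cdot\xi)-(m\nu\cdot\xi)^2 .
\]
The \emph{complementing conditions} are
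\begin{equation}\label{comp}
q_\eps(x,\xi)\ne q_{\heps}(x,\xi),\qquad q_\mu(x,\xi)\ne q_{\hmu}(x,\xi)\qquad\text{for all }x\in\partial\Omega,\ 0\ne\xi\perp\nu(x).
\end{equation}
Lastly, freeze the coefficients at $x\in\partial\Omega$ and consider \eqref{sys}--\eqref{bdry} in the half space $\{y\cdot\nu(x)<0\}$. We call $\omega_*\in\mC\setminus\mR$ \emph{admissible} if, for $\omega=\omega_*$, for every $x\in\partial\Omega$ and for every real $\xi\perp\nu(x)$, including $\xi=0$, this problem has no non-zero solution $e^{i\xi\cdot y}V(-y\cdot\nu(x))$ with $V\in[L^2(0,\infty)]^{12}$. This is an algebraic condition on the boundary values of the coefficients.

\begin{theorem}\label{thm-main}
Suppose that
\begin{enumerate}
\item[i)] $\Omega$ is of class $C^1$ and $\eps,\mu,\heps,\hmu$ are continuous at the boundary,
\item[ii)] the complementing conditions \eqref{comp} hold.
\end{enumerate}
Then the following assertions are true.
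\begin{enumerate}
\item[a)] Either every complex number is a transmission eigenvalue, or the spectrum is discrete and the Weyl law \eqref{weyl} holds.
\item[b)] The second alternative holds if there is an admissible number. If $e^{i\pi/4}$ is admissible, then moreover the generalized eigenfunctions are complete in the space $\bH$ of divergence-free fields defined in \eqref{def-H}.
\item[c)] The second alternative holds for $(a\eps,a\mu,\heps,\hmu)$ whenever the real number $a\ne1$ is close enough to $1$.
\end{enumerate}
\end{theorem}

Here are two explicit cases.

\begin{corollary}\label{cor}
Assume i). The spectrum is discrete, the Weyl law holds, and the generalized eigenfunctions are complete in $\bH$ in each of the following cases.
\begin{enumerate}
\item[1)] On $\partial\Omega$, each coefficient $m$ has the form $m_t(I-\nu\otimes\nu)+m_n\,\nu\otimes\nu$ with scalars $m_t,m_n$, and
\[
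\eps_t\eps_n\ne\heps_t\heps_n,\qquad \mu_t\mu_n\ne\hmu_t\hmu_n,\qquad \eps_t/\mu_t\ne\heps_t/\hmu_t .
\]
\item[2)] The pair $(\mu,\hmu)$ satisfies \eqref{comp} and $\eps=a\eps_0$, where $a$ exceeds a number that depends only on the ellipticity constants of $\eps_0,\mu,\heps,\hmu$.
\end{enumerate}
\end{corollary}

\begin{remark}
For coefficients that are isotropic on $\partial\Omega$, the conditions in 1) read
\begin{equation}\label{CN}
\eps\ne\heps,\qquad\mu\ne\hmu,\qquad\eps/\mu\ne\heps/\hmu\qquad\text{on }\partial\Omega .
\end{equation}
Cakoni and Nguyen \cite[Theorem 1.1]{CN} proved discreteness under \eqref{CN} for $C^2$ domains and coefficients that are $C^1$ near $\partial\Omega$. Case 1) contains their theorem. Case 2) puts no restriction on the anisotropy of the permittivities.
\end{remark}

The two hypotheses used above are the exact conditions for the corresponding properties of $L_\omega$.

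\begin{proposition}\label{pro}
Assume i). For any $\omega\ne0$, the operator $L_\omega$ is Fredholm if and only if \eqref{comp} holds. For any $\omega_*\notin\mR$, an estimate
\begin{equation}\label{ray}
\lambda\|U\|_{L^2(\Omega)}\le C\|L_{\lambda\omega_*}U\|_{L^2(\Omega)}\quad\text{for all }U\in X\text{ and all large }\lambda>0
\end{equation}
holds if and only if \eqref{comp} holds and $\omega_*$ is admissible. In that case some sector around the half-line $\mR_+\omega_*$ contains only finitely many transmission eigenvalues.
\end{proposition}

The Weyl law comes from the next result, which requires no continuity. Let $N_0(t)$ be the sum of the counting functions, over $0<|\omega|\le t$, of the two self-adjoint problems obtained from \eqref{sys} with the conditions $E\times\nu=0$ and $\hE\times\nu=0$ in place of \eqref{bdry}.

\begin{theorem}\label{thm-rough}
Suppose that $L_\omega$ is bijective for one $\omega\in\mC$. Then the spectrum is discrete and the Weyl law \eqref{weyl} holds. For each $\theta>8/3$ and all large $t$,
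\begin{equation}\label{compare}
N_0(t-t^{2/3})-C_\theta t^\theta\le N(t)\le N_0(t+t^{2/3})+C_\theta t^\theta .
\end{equation}
For $\gamma>0$, at most $C(t/\gamma)^2$ eigenvalues satisfy $0<|\omega|\le t$ and $|\Im\omega|\ge\gamma|\omega|$.

The hypothesis is satisfied if, for some $c>0$, the matrices $\eps-\heps$ and $\hmu-\mu$ are both $\ge cI$, or both $\le-cI$, near $\partial\Omega$.
\end{theorem}

The part $\xi=0$ of admissibility does not depend on $\omega_*$. It says that $Y-\hat Y$ is invertible on $\partial\Omega$, where $Y$ and $\hat Y$ are the admittance matrices of the two media at normal incidence; see Remark~\ref{rem-Y}. In the isotropic case $Y=\sqrt{\eps/\mu}\,I$. Thus the direct anisotropic analogue of \eqref{CN} consists of \eqref{comp} and $\det(Y-\hat Y)\neq0$, and one might expect these conditions to imply discreteness. They do not.

\begin{theorem}\label{thm-ex}
Let $\heps=\hmu=I$. Each of the following occurs with $\eps,\mu$ smooth in $\bar\Omega$.
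\begin{enumerate}
\item[1)] $\Omega$ is an ellipsoid, \eqref{comp} holds, $Y-\hat Y$ is positive definite on $\partial\Omega$, and every complex number is a transmission eigenvalue.
\item[2)] $\Omega$ is a ball, $\eps,\mu$ are scalar, $\eps=\mu\ne1$ on $\partial\Omega$, and every complex number is a transmission eigenvalue.
\item[3)] $\Omega$ is a ball, $\eps,\mu$ are scalar, $(\eps,\mu)=(2,1)$ on $\partial\Omega$, and the transmission eigenvalues accumulate at $1$. The same occurs with $(\eps,\mu)=(1,2)$ on $\partial\Omega$.
\end{enumerate}
In particular, none of the three conditions in \eqref{CN} can be omitted.
\end{theorem}

We now turn to earlier work, beginning with the scalar equations $\dive(A_j\nabla u_j)+\omega^2\Sigma_ju_j=0$, $j=1,2$. H.-M.~Nguyen and Q.-H.~Nguyen \cite{NN17} proved discreteness when $q_{A_1}\ne q_{A_2}$ and $(A_1\nu\cdot\nu)\Sigma_1\ne(A_2\nu\cdot\nu)\Sigma_2$ on the boundary. The second condition concerns normal incidence only, so Theorem~\ref{thm-ex}~1) marks a real difference between the scalar problem and the Maxwell system. In \cite{NN21} the same authors obtained the Weyl law and completeness for continuous coefficients. For smooth coefficients, Weyl laws are proved in \cite{LV2, Robbiano, PV}. Lakshtanov and Vainberg \cite{LV1} showed that ellipticity of the scalar problem does not imply discreteness, and that a small perturbation restores it. These are the scalar precedents of Theorem~\ref{thm-ex}~2) and Theorem~\ref{thm-main}~c).

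For Maxwell's equations, Chesnel \cite{Chesnel} proved discreteness under sign conditions on the two contrasts, such as those at the end of Theorem~\ref{thm-rough}. The work closest to ours is \cite{CN} and its sequel \cite{FN}. There Fornerod and Nguyen proved completeness and the upper bound $N(t)\le Ct^3$ under \eqref{CN}, for $C^3$ domains and $C^2$ coefficients that are isotropic on the boundary. Vodev \cite{Vodev} found parabolic eigenvalue-free regions for a class of smooth scalar coefficients. Non-magnetic media are treated in \cite{Haddar, CHM, HM}. For such a medium with constant permittivity in a ball, the real eigenvalues are counted asymptotically in \cite{JLZZ}. We know of no earlier Weyl law for the Maxwell problem outside the radial setting.

Our results leave some questions open. They do not cover non-magnetic media, for which $L_\omega$ is not Fredholm on $X$. We do not claim that the exponent $8/3$ is optimal. Also, admissibility characterizes the estimate \eqref{ray}, and not discreteness itself: by Theorem~\ref{thm-main}~c), discreteness can hold without it.

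Let us describe the method. Conditions \eqref{comp} are those of Agmon, Douglis and Nirenberg \cite{ADN}; Nguyen and Sil \cite{NS} used them for anisotropic Maxwell systems at a fixed frequency. Admissibility is a form of Agmon's condition for a ray of minimal growth \cite{Agmon}. We take from \cite{CN} the space $\bH$ and the plan of localizing a half space estimate. The change is that we estimate only $L^2$ norms and put no condition on the divergence of the data. Such an estimate survives $C^1$ changes of variables and small $L^\infty$ perturbations of the coefficients. For the Fredholm property we use the $T$-coercivity idea of \cite{BCH, Chesnel, BCC}. The main new step is Proposition~\ref{pro-sing}. It shows that the resolvent differs from a self-adjoint one by an operator with singular values $O(j^{-1/2})$, while those of the self-adjoint one are of order $j^{-1/3}$. Matsaev's theorem on Volterra operators then transfers the Weyl law, with no need for eigenvalue-free regions.

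Section~\ref{sect-notation} fixes the notation and lists the results that we quote. Section~\ref{sect-HS} treats constant coefficients in a half space. Theorem~\ref{thm-rough} is proved in Section~\ref{sect-rough}, and Theorem~\ref{thm-main}, Corollary~\ref{cor} and Proposition~\ref{pro} in Section~\ref{sect-main}. The examples are built in Section~\ref{sect-ex}.

\section{Notations}\label{sect-notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$, whatever the underlying set and the number of components. The dot product is bilinear. We regard $U=(E,H,\hE,\hH)$ as a list of four entries, and operations such as $\nabla$, $\dive$ and $\xi\,\cdot$ act entry by entry. Let $J$ change the sign of the last two entries, and set
\[
M=\diag(\eps,\mu,\heps,\hmu),\qquad DU=i\big(\nabla\times H,\,-\nabla\times E,\,\nabla\times\hH,\,-\nabla\times\hE\big),\qquad L_\omega=D-\omega M .
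\]
Besides $X$, which carries the norm $(\|U\|^2+\|DU\|^2)^{1/2}$, we use
\begin{align*}
P&=\{\Phi\in[H^1(\Omega)]^4;\ \Phi_1-\Phi_3,\ \Phi_2-\Phi_4\in H^1_0(\Omega)\},\\
X_0&=\{U\in[H(\curl,\Omega)]^4;\ E,\hE\in H_0(\curl,\Omega)\},\\
P_0&=\{\Phi\in[H^1(\Omega)]^4;\ \Phi_1,\Phi_3\in H^1_0(\Omega)\}.
\end{align*}
These spaces are stable under multiplication by Lipschitz functions, and $\nabla P\subset X$, $\nabla P_0\subset X_0$.

For $u,v\in H(\curl,\Omega)$ let $\cB(u,v)=(\nabla\times u,v)-(u,\nabla\times v)$. This form vanishes for all $v$ exactly when $u\in H_0(\curl,\Omega)$. Hence $JD$ is symmetric on $X$, and it is in fact self-adjoint. Indeed, let $V$ be in the domain of the adjoint. Testing with compactly supported fields gives $DV\in L^2$, and testing with $(u,0,u,0)$ and $(0,u,0,u)$ gives $V\in X$. In particular, the adjoint of $JL_\omega$ is $JL_{\bar\omega}$, and
\begin{equation}\label{orth}
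(JDU,\nabla\Phi)=0\quad\text{for }U\in X,\ \Phi\in P .
\end{equation}
The same statements hold for $X_0$ and $P_0$. Define
\begin{equation}\label{def-H}
[U]=\sup\big\{|(JMU,\nabla\Phi)|;\ \Phi\in P,\ \|\Phi\|_{H^1}\le1\big\},\qquad \bH=\{U\in L^2;\ [U]=0\},
\end{equation}
and define $[U]_0$ and $\bH_0$ in the same way with $P_0$. Thus $U\in\bH$ means that $\dive(MU)=0$ in $\Omega$ and $(\eps E-\heps\hE)\cdot\nu=(\mu H-\hmu\hH)\cdot\nu=0$ on $\partial\Omega$.

Let $A$ and $A_0$ be the operator $M^{-1}D$ with domain $X$ and $X_0$ respectively. The generalized eigenfunctions for $\omega$ are the elements of $\bigcup_j\ker(A-\omega)^j$, and for $\omega\neq0$ the dimension of this space is the multiplicity of $\omega$. By \eqref{orth}, $A$ takes values in $\bH$, so the generalized eigenfunctions for $\omega\ne0$ lie in $\bH$. Completeness means that the generalized eigenfunctions lying in $\bH$ span a dense subspace of $\bH$. The operator $A_0$ is self-adjoint for the scalar product $(M\cdot,\cdot)$. Finally, let
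\[
\|f\|_*=\sup\{|(f,\varphi)|;\ \|\varphi\|_{H^1(\Omega)}\le1\}.
\]
By Rellich's theorem, $\|f_n\|_*\to0$ whenever $f_n\rightharpoonup0$ in $L^2(\Omega)$.

We quote four known results. In the last two, $\mathcal S_p$ is the Schatten class, $\Im K=(K-K^*)/2i$, and a Volterra operator is a compact operator without non-zero eigenvalues.

\begin{enumerate}
\item[(K1)] Every $u\in H(\curl,\Omega)$ can be written $u=\nabla\varphi+z$, with $\varphi$ and $z$ in $H^1(\Omega)$ depending linearly and continuously on $u$. On $H_0(\curl,\Omega)$ there is such a decomposition with $\varphi\in H^1_0(\Omega)$ \cite{BS, CMc}. Applying this to $\hE,\hH,E-\hE,H-\hH$, we obtain bounded linear maps $U\mapsto\Phi\in P$ and $U\mapsto Z\in[H^1(\Omega)]^{12}$ on $X$ with $U=\nabla\Phi+Z$. The same holds for $X_0$ and $P_0$.
\item[(K2)] For Lipschitz domains and bounded measurable coefficients as above, $N_0(t)=\big(\mathbf c(\eps,\mu)+\mathbf c(\heps,\hmu)\big)t^3+o(t^3)$ \cite{BF, ABF}; see also \cite{Filonov}.
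\item[(K3)] Let $T$ be compact, with non-zero eigenvalues $\lambda_j$ repeated according to multiplicity. Let $\cE$ be the closed span of the corresponding generalized eigenvectors, and $Q$ the orthogonal projection onto $\cE^\perp$. Then $\cE$ has an orthonormal basis $(v_j)$ with $Tv_j-\lambda_jv_j\in\operatorname{span}(v_1,\dots,v_{j-1})$, and $QTQ$ is a Volterra operator \cite[Chapter I, \S4]{GK1}.
\item[(K4)] Let $1<p<\infty$ and let $K$ be a Volterra operator with $\Im K\in\mathcal S_p$. Then $K\in\mathcal S_p$ by Matsaev's theorem \cite[Chapter III, \S6]{GK2}, and consequently $\|(I-zK)^{-1}\|\le C\exp(C|z|^p)$ for $z\in\mC$ \cite[Section XI.9]{DS}.
\end{enumerate}

\section{Analysis on a half space}\label{sect-HS}

In this section the coefficients are constant and $\Omega$ is replaced by $\mR^3_+=\{x_3>0\}$. We put $t=x_3$ and identify $\xi\in\mR^2$ with $(\xi,0)$. The Fourier transform in $x'=(x_1,x_2)$ turns $\nabla$ into $\nabla_\xi=(i\xi,\partial_t)$ and $D$ into an operator $D_\xi$ on $(0,\infty)$. We write $E_\top=(E_1,E_2)$.

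Let $X_+$ be the space of $V=(E,H,\hE,\hH)\in[L^2(0,\infty)]^{12}$ such that $E_\top,H_\top,\hE_\top,\hH_\top\in H^1$, $E_\top(0)=\hE_\top(0)$ and $H_\top(0)=\hH_\top(0)$. Let $P_+$ be the space of $\Phi\in[H^1(0,\infty)]^4$ with $\Phi_1(0)=\Phi_3(0)$ and $\Phi_2(0)=\Phi_4(0)$. The operator $JD_\xi$ is symmetric on $X_+$, and \eqref{orth} holds for $X_+,P_+,D_\xi,\nabla_\xi$. A number $\omega\notin\mR$ is admissible exactly when $D_\xi-\omega M$ is injective on $X_+$ for every $\xi\in\mR^2$.

We start with the gradient fields.

\begin{lemma}\label{lem-static}
Assume \eqref{comp}. For $\xi\ne0$ there is a linear map $S_\xi:P_+\to P_+$ such that, with $C$ independent of $\xi$ and $\Theta=S_\xi\Phi$,
\begin{equation}\label{static}
\|\nabla_\xi\Theta\|\le C\|\nabla_\xi\Phi\|,\qquad (JM\nabla_\xi\Phi,\nabla_\xi\Theta)\ge C^{-1}\|\nabla_\xi\Phi\|^2 .
\end{equation}
Moreover, for each compactly supported $\Phi\in P(\mR^3_+)$ there is $\Theta\in P(\mR^3_+)$ satisfying \eqref{static} with $\nabla$ in place of $\nabla_\xi$.
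\end{lemma}

\begin{proof}
We treat the pair $(u,\hat u)=(\Phi_1,\Phi_3)$; the other pair is handled in the same way with $\mu,\hmu$. Let $a(u,v)=(\eps\nabla_\xi u,\nabla_\xi v)$ and
\[
\psi(t)=e^{-\kappa t},\qquad \kappa=\big(\sqrt{q_\eps}+i\,\eps\xi\cdot e_3\big)/\eps_{33}.
\]
Then $\nabla_\xi\cdot\eps\nabla_\xi\psi=0$ and $e_3\cdot\eps\nabla_\xi\psi=-\sqrt{q_\eps}\,\psi$. Hence $a(\psi,v)=\sqrt{q_\eps}\,\overline{v(0)}$ for $v\in H^1(0,\infty)$. Define $\hat a$ and $\hat\psi$ likewise. Write $u=u_0+\beta\psi$ and $\hat u=\hat u_0+\beta\hat\psi$ with $\beta=u(0)=\hat u(0)$, so that $a(\psi,u_0)=\hat a(\hat\psi,\hat u_0)=0$. With $s$ the sign of $q_\eps-q_{\heps}$, let $S_\xi$ send $(u,\hat u)$ to
\[
(v,\hat v)=(u_0+s\beta\psi,\ -\hat u_0+s\beta\hat\psi).
\]
Then
\begin{align*}
a(v,v)+\hat a(\hat v,\hat v)=a(u,u)+\hat a(\hat u,\hat u)&=a(u_0,u_0)+\hat a(\hat u_0,\hat u_0)+\big(\sqrt{q_\eps}+\sqrt{q_{\heps}}\big)|\beta|^2,\\
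a(u,v)-\hat a(\hat u,\hat v)&=a(u_0,u_0)+\hat a(\hat u_0,\hat u_0)+\big|\sqrt{q_\eps}-\sqrt{q_{\heps}}\big|\,|\beta|^2 .
\end{align*}
By \eqref{comp} and homogeneity, both coefficients of $|\beta|^2$ are comparable to $|\xi|$. This gives \eqref{static}.

For the last assertion, apply $S_\xi$ to the Fourier transform of $\Phi$. We have $\|S_\xi\Phi\|\le\|\Phi\|+C|\xi|^{-1/2}|\Phi(0)|$ on $P_+$, and the Fourier transform of a compactly supported trace in $L^2(\mR^2)$ is bounded and square integrable. So the resulting $\Theta$ is in $L^2(\mR^3_+)$, and Plancherel's theorem concludes.
\end{proof}

The next estimate is the one that we shall localize.

\begin{proposition}\label{pro-HS}
Assume \eqref{comp} and let $\omega_*$ be admissible. Then
\[
\lambda\|U\|\le C\|(D-\lambda\omega_*M)U\|\quad\text{for all }\lambda>0\text{ and }U\in X(\mR^3_+).
\]
\end{proposition}

\begin{proof}
By dilation we may take $\lambda=1$. By Plancherel's theorem it suffices to prove that
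\begin{equation}\label{1d}
\|V\|\le C\|F\|\quad\text{for }V\in X_+,\ F=(D_\xi-\omega_*M)V,
\end{equation}
with $C$ independent of $\xi$.

Fix $\xi$ first. The elements of $X_+$ whose tangential components all vanish at $0$ form a closed subspace of codimension $4$. On it $(D_\xi V,V)$ is real, so $|\Im\omega_*|(MV,V)\le\|F\|\|V\|$. Thus this subspace has a closed image under $D_\xi-\omega_*M$, and therefore so does $X_+$. The operator is injective by admissibility, so \eqref{1d} holds with some $C=C(\xi)$. Since $D_\xi-D_{\xi'}$ is a matrix of norm $|\xi-\xi'|$, the constant can be chosen uniformly on bounded sets.

Now let $|\xi|$ be large. The formula for the double cross product gives
\begin{equation}\label{split}
V=\nabla_\xi\Phi+Z,\qquad \Phi=-i|\xi|^{-2}\,\xi\cdot V,\qquad Z=i|\xi|^{-2}\,\xi\times(\nabla_\xi\times V).
\end{equation}
Here $\Phi\in P_+$ and $\|Z\|\le|\xi|^{-1}\|D_\xi V\|\le C|\xi|^{-1}(\|F\|+\|V\|)$. With $\Theta=S_\xi\Phi$, \eqref{orth} yields
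\[
(JM\nabla_\xi\Phi,\nabla_\xi\Theta)=-(JMZ,\nabla_\xi\Theta)-\omega_*^{-1}(JF,\nabla_\xi\Theta).
\]
By \eqref{static}, $\|\nabla_\xi\Phi\|\le C(\|Z\|+\|F\|)$. Hence $\|V\|\le C\|F\|+C|\xi|^{-1}\|V\|$, and \eqref{1d} follows.
\end{proof}

\begin{lemma}\label{lem-adm}
In both cases of Corollary~\ref{cor}, \eqref{comp} holds and $e^{i\pi/4}$ is admissible.
\end{lemma}

\begin{proof}
Let $\omega=e^{i\pi/4}$ and let $V\in X_+$ satisfy $D_\xi V=\omega MV$. The equations express $E_3,H_3$ in terms of $E_\top,H_\top$, which solve a linear differential system with constant coefficients. So all derivatives of $V$ are in $L^2$.

\emph{Case 1).} Here $q_m=m_tm_n|\xi|^2$, which gives \eqref{comp}. After a rotation, $\xi=(s,0)$. The components $(E_2,H_1,H_3)$ then decouple from $(H_2,E_1,E_3)$, and
\[
E_2=E_2(0)e^{-\kappa t},\qquad \kappa^2=\mu_ts^2/\mu_n-\omega^2\eps_t\mu_t,\qquad i\omega\mu_tH_1=\kappa E_2,\qquad \omega\mu_nH_3=sE_2,
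\]
with the same relations for the second medium. If $E_2(0)\ne0$, the boundary conditions force $\kappa/\mu_t=\hat\kappa/\hmu_t$. Squaring gives
\[
s^2\Big(\frac1{\mu_t\mu_n}-\frac1{\hmu_t\hmu_n}\Big)=\omega^2\Big(\frac{\eps_t}{\mu_t}-\frac{\heps_t}{\hmu_t}\Big),
\]
which is impossible because $\omega^2\notin\mR$. The other three components are treated by exchanging the roles of $\eps$ and $\mu$. Hence $V=0$.

\emph{Case 2).} For large $a$ we have $q_\eps=a^2q_{\eps_0}>q_{\heps}$, so \eqref{comp} holds. The field $E$ solves
\begin{equation}\label{second}
\nabla_\xi\times\mu^{-1}\nabla_\xi\times E=ia\eps_0E,\qquad\nabla_\xi\cdot\eps_0E=0 .
\end{equation}
We claim that for every $a>0$, with $C$ depending only on the ellipticity constants,
\begin{equation}\label{two-sided}
C^{-1}|E_\top(0)|^2\le(|\xi|^2+a)^{1/2}\|E\|^2\le C|E_\top(0)|^2 .
\end{equation}
By rescaling $t$ we may assume that $|\xi|^2+a=1$. Subtract $\eps_0\nabla_\xi(\nabla_\xi\cdot\eps_0E)=0$ from the first equation in \eqref{second}. The coefficient of $-E''$ becomes the matrix of the positive definite form $\mu^{-1}(e_3\times v)\cdot(e_3\times v)+(e_3\cdot\eps_0v)^2$. Hence $\|E''\|\le C(\|E'\|+\|E\|)$. By interpolation $\|E\|_{H^2}\le C\|E\|$, which gives the first inequality.

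For the second, test \eqref{second} with $E-(E_\top(0),0)e^{-t}$ and take real and imaginary parts. This gives
\[
\|\nabla_\xi\times E\|+\sqrt a\,\|E\|\le C|E_\top(0)|,
\]
which suffices if $a\ge1/2$. Otherwise $|\xi|^2>1/2$. Write $E=\nabla_\xi u+z$ as in \eqref{split}, so that $\|z\|+|u(0)|\le C|E_\top(0)|$. Since $\eps_0E$ is orthogonal to $\nabla_\xi(u-u(0)e^{-t})$, we get $\|E\|\le C(\|z\|+|u(0)|)$. This proves \eqref{two-sided}.

The boundary conditions give $\cB(E,H)=\cB(\hE,\hH)$, where now $\cB$ is formed with $\nabla_\xi$. Moreover $\cB(E,H)=i\omega(\mu H,H)-i\bar\omega(\eps E,E)$. As $\omega$ and $\bar\omega$ are independent over $\mR$, it follows that $a(\eps_0E,E)=(\heps\hE,\hE)$. Apply \eqref{two-sided} to $E$, and to $\hE$ with $a=1$. For $a\ge1$ we find
\[
\sqrt a\,|E_\top(0)|^2\le a\Big(\frac{|\xi|^2+1}{|\xi|^2+a}\Big)^{1/2}|E_\top(0)|^2\le C|E_\top(0)|^2 .
\]
For large $a$ this forces $E_\top(0)=0$, and then $V=0$ by \eqref{two-sided}.
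\end{proof}

\begin{remark}\label{rem-Y}
Define positive symmetric maps $\mathsf a,\mathsf b$ of the tangent plane by
\[
\mathsf av\cdot v=\eps v\cdot v-\frac{(\eps\nu\cdot v)^2}{\eps\nu\cdot\nu},\qquad \mathsf bv\cdot v=\mu^{-1}(\nu\times v)\cdot(\nu\times v).
\]
The \emph{admittance matrix} is the positive solution $Y=\mathsf b^{1/2}(\mathsf b^{-1/2}\mathsf a\mathsf b^{-1/2})^{1/2}\mathsf b^{1/2}$ of $Y\mathsf b^{-1}Y=\mathsf a$. For $\xi=0$, Maxwell's equations reduce to $E_\top'=i\omega\mathsf b^{-1}(H\times e_3)$ and $(H\times e_3)'=i\omega\mathsf aE_\top$. The decaying solutions are those with $H\times e_3=\operatorname{sign}(\Im\omega)YE_\top$. So $D_0-\omega M$ is injective on $X_+$ if and only if $\det(Y-\hat Y)\ne0$.
\end{remark}

\section{Proof of Theorem~\ref{thm-rough}}\label{sect-rough}

In this section $\Omega$ is Lipschitz and the coefficients are only bounded. We first turn well-posedness into an estimate in weak norms.

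\begin{lemma}\label{lem-weak}
If $L_{\omega_1}$ is bijective for some $\omega_1$, then
\begin{equation}\label{weak}
\|U\|\le C\big(\|DU\|_*+\|MU\|_*+[U]\big)\quad\text{for }U\in X .
\end{equation}
The same estimate, with $[U]_0$ in place of $[U]$, always holds for $U\in X_0$.
\end{lemma}

\begin{proof}
The adjoint $JL_{\bar\omega_1}$ of $JL_{\omega_1}$ is also bijective. Let $V\in X$ solve $JL_{\bar\omega_1}V=U$. By (K1), $V=\nabla\Phi+Z$ with $\Phi\in P$ and $\|\Phi\|_{H^1}+\|Z\|_{H^1}\le C\|U\|$. Using \eqref{orth},
\[
\|U\|^2=(JL_{\omega_1}U,V)=(JDU,Z)-\omega_1(JMU,Z)-\omega_1(JMU,\nabla\Phi),
\]
which gives \eqref{weak}. On $X_0$ the same argument applies with $\omega_1=i$, since $A_0$ is self-adjoint.
\end{proof}

Assume until further notice that $L_{\omega_1}$ is bijective. Then $\omega_1\ne0$, since $D$ vanishes on $\nabla P$. By \eqref{weak}, $X\cap\bH$ is compactly embedded in $L^2$. If $F\in\bH$ and $(A-\omega_1)U=F$, then $U=\omega_1^{-1}(AU-F)\in\bH$. Hence the restriction $A_{\bH}$ of $A$ to $X\cap\bH$ is an operator in $\bH$ with compact resolvent, and \emph{the spectrum is discrete}. Similarly, the restriction $A_{\bH_0}$ of $A_0$ to $X_0\cap\bH_0$ is self-adjoint in $\bH_0$ with compact resolvent.

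From now on in this section, orthogonality, adjoints and singular values $s_j$ refer to the scalar product $(M\cdot,\cdot)$. Let $\Pi$ and $\Pi_0$ be the orthogonal projections of $[L^2(\Omega)]^{12}$ onto $\bH$ and $\bH_0$. Fix a real $\omega_0$ in the resolvent sets of $A_{\bH}$ and $A_{\bH_0}$, and put
\[
T=(A_{\bH}-\omega_0)^{-1}\Pi,\qquad T_0=(A_{\bH_0}-\omega_0)^{-1}\Pi_0 .
\]
Both operators are compact, and $T_0$ is self-adjoint. To compare them we use the following lemma, in which $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{lemma}\label{lem-cubes}
For $\eta,h\in(0,1)$ there is a closed subspace $\mathcal G\subset L^2(\Omega)$ of codimension at most $C_\eta h^{-2}$ such that
\[
\|f\|_*\le C\eta\,\|(h+d)f\|\quad\text{for }f\in\mathcal G .
\]
Here $C$ depends only on $\Omega$, and $C_\eta$ only on $\Omega$ and $\eta$.
\end{lemma}

\begin{proof}
Consider the dyadic cubes $R$ of $\mR^3$ that meet $\Omega$ and whose side satisfies $\ell_R\le\eta\inf_R(h+d)$. The maximal ones are disjoint, cover $\Omega$, and lie in a ball $B$ depending only on $\Omega$. The parent of a maximal cube violates the inequality, and $d$ is $1$-Lipschitz, so $h+d\le C_\eta\ell_R$ on $R$. Since $|B\cap\{d<s\}|\le Cs$ for $s>0$, the number of maximal cubes is
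\[
\sum_R\int_R\ell_R^{-3}\le C_\eta\int_B(h+d)^{-3}\le C_\eta h^{-2}.
\]
Let $\mathcal G$ consist of the $f$ with $\int_{R\cap\Omega}f=0$ for every maximal $R$. Extend $\varphi\in H^1(\Omega)$ boundedly to $H^1(\mR^3)$ and subtract its mean on each $R$. For $f\in\mathcal G$, Poincar\'e's inequality gives
\[
|(f,\varphi)|\le C\sum_R\ell_R\|f\|_{L^2(R\cap\Omega)}\|\nabla\varphi\|_{L^2(R)}\le C\eta\|(h+d)f\|\,\|\varphi\|_{H^1(\Omega)} .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro-sing}
We have $s_j(T-T_0)\le Cj^{-1/2}$ for all $j\ge1$.
\end{proposition}

\begin{proof}
For $F\in[L^2(\Omega)]^{12}$ with $\|F\|=1$, set
\[
U=TF,\qquad U_0=T_0F,\qquad V=U-U_0,\qquad W=(\Pi-\Pi_0)F .
\]
These four fields, as well as $DU$ and $DU_0$, have norm at most $C$. The orthogonal complements of $\bH$ and $\bH_0$ are the closures of $J\nabla P$ and $J\nabla P_0$, which consist of curl-free fields. Therefore
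\[
DW=0,\qquad DV=\omega_0MV+MW,\qquad \dive(MV)=\dive(MW)=0\qquad\text{in }\Omega .
\]
Let $h\in(0,1)$ and $\chi=h/(h+d)$, and let $(g,G)$ be one of the four pairs
\[
(\chi,U),\qquad(\chi,U_0),\qquad(d,W),\qquad(1-\chi,V).
\]
We claim that
\begin{equation}\label{weighted0}
\|gG\|\le C\big(\|D(gG)\|_*+\|gMG\|_*+\|\nabla g\cdot MG\|_*\big),
\end{equation}
with $C$ independent of $h$. For $\Phi\in[H^1(\Omega)]^4$,
\[
(JMgG,\nabla\Phi)=(JMG,\nabla(g\Phi))-(J\nabla g\cdot MG,\Phi).
\]
For the first pair, $gG\in X$, and the first term on the right vanishes for $\Phi\in P$ because $U\in\bH$. The second pair is similar, with $X_0$, $P_0$ and $\bH_0$. For the last two pairs, $g$ vanishes on $\partial\Omega$. Then $gG\in[H_0(\curl,\Omega)]^4\subset X$ and $g\Phi\in[H^1_0(\Omega)]^4$, so the first term vanishes again. In all cases, \eqref{weighted0} follows from Lemma~\ref{lem-weak}.

Now require that, for each of the four pairs, every component of $D(gG)$, $gMG$ and $\nabla g\cdot MG$ belong to the space $\mathcal G$ of Lemma~\ref{lem-cubes}. This amounts to at most $C_\eta h^{-2}$ continuous linear conditions on $F$. Under these conditions,
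\[
\|gG\|\le C\eta\,\big\|(h+d)\big(g|DG|+(g+|\nabla g|)|G|\big)\big\| .
\]
We have $(h+d)\chi=h$, $(h+d)(1-\chi)=d$ and $(h+d)|\nabla\chi|\le\chi\le1$, and $d$ is bounded. The four pairs thus give, with $C$ independent of $\eta$ and $h$,
\begin{gather*}
\|\chi U\|\le C\eta\,(h+\|\chi U\|),\qquad \|\chi U_0\|\le C\eta\,(h+\|\chi U_0\|),\\
\|dW\|\le C\eta\,(h+\|dW\|),\qquad \|(1-\chi)V\|\le C\eta\,(\|V\|+\|dW\|).
\end{gather*}
Fix $\eta$ with $C\eta\le1/2$. The first three inequalities show that $\|\chi U\|,\|\chi U_0\|,\|dW\|\le h$. Then
\[
\|V\|\le\|\chi U\|+\|\chi U_0\|+\|(1-\chi)V\|\le2h+\tfrac12(\|V\|+h),
\]
so $\|V\|\le5h$. Hence $T-T_0$ has norm $O(h)$ on a subspace of codimension $O(h^{-2})$, and the min-max principle gives the result.
\end{proof}

The next lemma produces frequencies at which $L_\omega$ is bijective. It does not use the assumption on $L_{\omega_1}$.

\begin{lemma}\label{lem-glue}
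Let $\omega_*\notin\mR$.
\begin{enumerate}
\item[a)] If each point of $\partial\Omega$ has a neighborhood such that \eqref{ray} holds for the fields $U\in X$ supported in it, then \eqref{ray} holds for all $U\in X$.
\item[b)] If \eqref{ray} holds, then $L_\omega$ is bijective and $\|L_\omega^{-1}\|_{L^2\to L^2}\le C/|\omega|$ for all large $\omega$ in four sectors around the half-lines through $\pm\omega_*$ and $\pm\bar\omega_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $U$ has compact support in $\Omega$, then $(DU,U)$ is real, so $|\Im\omega|(MU,U)\le\|L_\omega U\|\|U\|$. For smooth $\varphi$ we have $\|L_\omega(\varphi U)\|\le C(\|L_\omega U\|+\|U\|)$. A finite partition of unity therefore gives $\lambda\|U\|\le C(\|L_{\lambda\omega_*}U\|+\|U\|)$, and the last term is absorbed for large $\lambda$.

b) Since $\|(L_\omega-L_{\omega'})U\|\le C|\omega-\omega'|\|U\|$, the estimate extends to a sector. Changing the signs of $H$ and $\hH$ transfers it from $\omega$ to $-\omega$, and complex conjugation transfers it to $-\bar\omega$. Thus the closed operator $JL_\omega$ and its adjoint $JL_{\bar\omega}$ are both bounded below, and so they are bijective.
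\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rough}]
Discreteness was shown after Lemma~\ref{lem-weak}. The non-zero eigenvalues of $T$ are $\lambda_j=(\omega_j-\omega_0)^{-1}$, where $\omega_j$ runs over the eigenvalues of $A_{\bH}$ with multiplicity. With the basis $(v_j)$ of (K3), let $T_1$ be the normal operator that maps $v_j$ to $\lambda_jv_j$ and vanishes on $\cE^\perp$.

The compact operator $K=T-T_1$ is a Volterra operator. Indeed, suppose that $K^*v=\lambda v$ with $\lambda\ne0$. Since $Kv_j\in\operatorname{span}(v_1,\dots,v_{j-1})$, induction shows that $v\perp v_j$ for all $j$. Then $\lambda v=QK^*Qv=(QTQ)^*v$, and $v=0$ by (K3).

Let $p>2$. By Proposition~\ref{pro-sing}, $\Im T=\Im(T-T_0)\in\mathcal S_p$. The numbers $\Im\lambda_j$ are the diagonal entries of $\Im T$ in the orthonormal system $(v_j)$, so $\Im T_1\in\mathcal S_p$ as well. By (K4), $K\in\mathcal S_p$. We conclude that
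\[
T_1-T_0\in\mathcal S_p\quad\text{for every }p>2 .
\]
Let $n(t)$ and $n_0(t)$ be the numbers of singular values larger than $1/t$ of $T_1$ and of $T_0$. Both operators are normal, so $n(t)$ and $n_0(t)$ count the eigenvalues of $A_{\bH}$ and $A_{\bH_0}$ in the disc $|\omega-\omega_0|<t$. For $0<\tau\le t$, the operator $T_1-T_0$ has at most $C(t^2/\tau)^p$ singular values larger than $\frac1t-\frac1{t+\tau}$. Ky Fan's inequality gives
\[
n(t)\le n_0(t+\tau)+C(t^2/\tau)^p,\qquad n_0(t)\le n(t+\tau)+C(t^2/\tau)^p .
\]
Take $\tau=t^{2/3}/2$ and $p=3\theta/4$. The shift by $\omega_0$ and the finite multiplicity of $0$ in $\bH$ and $\bH_0$ are harmless, and \eqref{compare} follows. With $\theta<3$ and (K2), this proves \eqref{weyl}.

Next, suppose that $m$ of the $\omega_j$ satisfy $0<|\omega_j|\le t$ and $|\Im\omega_j|\ge\gamma|\omega_j|$. For each of them $|\omega_j-\omega_0|\le C|\omega_j|$, hence $|\Im\lambda_j|\ge\gamma/(Ct)$. A sum of moduli of $m$ diagonal entries is at most the sum of the first $m$ singular values. Therefore
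\[
\frac{m\gamma}{Ct}\le\sum_{j\le m}s_j(\Im T)\le C\sqrt m,
\]
that is, $m\le C(t/\gamma)^2$.

It remains to prove the last assertion, by a computation in the spirit of \cite{Chesnel}. Exchanging the two media if necessary, assume that $\eps-\heps\ge cI$ and $\hmu-\mu\ge cI$ near $\partial\Omega$. Let $U\in X$ be supported in this neighborhood, and let $\omega=-i\lambda$. In the identity $\cB(E-\hE,\hH)+\cB(H-\hH,E)=0$, express the curls through $U$ and $L_\omega U$ and take real parts. This yields
\begin{multline*}
((\eps-\heps)E,E)+(\heps(E-\hE),E-\hE)\\+(\mu(H-\hH),H-\hH)+((\hmu-\mu)\hH,\hH)\le C\lambda^{-1}\|L_\omega U\|\|U\| .
\end{multline*}
The left side is at least $C^{-1}\|U\|^2$, so Lemma~\ref{lem-glue} applies with $\omega_*=-i$.
\end{proof}

The same comparison shows that one ray is enough for completeness.

\begin{proposition}\label{pro-complete}
If \eqref{ray} holds with $\omega_*=e^{i\pi/4}$, then the generalized eigenfunctions are complete in $\bH$.
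\end{proposition}

\begin{proof}
By Lemma~\ref{lem-glue}, the results above apply. Take $\cE\subset\bH$ and $Q$ as in (K3), and let $K=QTQ$, which equals $QT$. This is a Volterra operator with $\Im K=Q(\Im T)Q\in\mathcal S_p$ for every $p>2$. By (K4), the entire function $f(z)=(I-zK)^{-1}Q$ has order at most $2$. On the other hand, $(I-zK)Q=Q(I-zT)$, so
\[
f(z)=Q(I-zT)^{-1}=Q\big(I+z(A_{\bH}-\omega_0-z)^{-1}\Pi\big)
\]
whenever the last resolvent exists. By Lemma~\ref{lem-glue}, $f$ is bounded in four sectors around the half-lines $\arg z=\pm\pi/4,\pm3\pi/4$. The remaining sectors have opening less than $\pi/2$. By the theorems of Phragm\'en--Lindel\"of and Liouville, $f$ is constant. Hence $QT=f'(0)=0$, which means that the range $X\cap\bH$ of $T$ lies in $\cE$.

Finally, let $F\in\bH$ and $F_\omega=-\omega(A_{\bH}-\omega)^{-1}F\in X\cap\bH$. As $\omega\to\infty$ along $\mR_+\omega_*$, the fields $F_\omega$ stay bounded in $L^2$, and $M(F_\omega-F)=\omega^{-1}DF_\omega\to0$ in the sense of distributions. So $F_\omega\rightharpoonup F$, and $F\in\cE$.
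\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

Assumption i) is in force throughout this section. Let $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and $\Omega$ is given near $0$ by $x_3>f(x')$, with $f\in C^1$, $f(0)=0$ and $\nabla f(0)=0$. Put $\Psi(y)=(y',y_3+f(y'))$ and $G=\nabla\Psi$, so that $\det G=1$. Set, entry by entry,
\[
\tilde U=G^T(U\circ\Psi),\qquad\tilde\Phi=\Phi\circ\Psi,\qquad\tilde M=G^{-1}(M\circ\Psi)G^{-T}.
\]
For fields supported near $x_0$, these substitutions identify $X$ and $P$ with $X(\mR^3_+)$ and $P(\mR^3_+)$. They preserve $(JMU,\nabla\Phi)$, and $(D-\omega\tilde M)\tilde U=G^{-1}(L_\omega U)\circ\Psi$. Since $G$ is continuous and $G(0)=I$,
\begin{equation}\label{osc}
\varrho(r):=\|\tilde M-M(x_0)\|_{L^\infty(B_r\cap\mR^3_+)}\to0\quad\text{as }r\to0 .
\end{equation}

We begin with the compactness that the complementing conditions provide.

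\begin{lemma}\label{lem-compact}
Assume \eqref{comp}. If $U_n\rightharpoonup0$ in $X$ and $[U_n]\to0$, then $\|U_n\|\to0$.
\end{lemma}

\begin{proof}
By (K1) and Rellich's theorem, we may assume that $U_n=\nabla\Phi_n$ with $\Phi_n\rightharpoonup0$ in $P$. For a smooth real $\varphi$ and $\Theta\in P$,
\[
(JM\nabla(\varphi\Phi_n),\nabla\Theta)=(JM\nabla\Phi_n,\nabla(\varphi\Theta))+(JM(\Phi_n\nabla\varphi),\nabla\Theta)-(J\nabla\varphi\cdot M\nabla\Phi_n,\Theta).
\]
As $\|\Phi_n\|\to0$ and $\|\nabla\varphi\cdot M\nabla\Phi_n\|_*\to0$, we get $[\nabla(\varphi\Phi_n)]\to0$. By a partition of unity, it is then enough to show that $\|\nabla\Phi\|\le C[\nabla\Phi]$ when $\Phi\in P$ is supported either inside $\Omega$ or close to a given $x_0\in\partial\Omega$.

In the first case, test with $J\Phi\in P$ and use Poincar\'e's inequality. In the second, let $\tilde\Phi$ be supported in $B_r$, and take $\Theta$ from Lemma~\ref{lem-static} for $\tilde\Phi$ and $M(x_0)$. Let $\varphi$ be a cut-off function supported in the chart and equal to $1$ on $B_r$. By Sobolev's inequality in $\mR^3_+$, $\|\varphi\Theta\|_{H^1}\le C_r\|\nabla\tilde\Phi\|$. Also
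\[
|(J\tilde M\nabla\tilde\Phi,\nabla(\varphi\Theta))|=|(J\tilde M\nabla\tilde\Phi,\nabla\Theta)|\ge\big(C^{-1}-C\varrho(r)\big)\|\nabla\tilde\Phi\|^2 .
\]
By \eqref{osc}, this gives the desired bound when $r$ is small.
\end{proof}

Recall that a bounded operator between Hilbert spaces has closed range and finite-dimensional kernel if and only if every weakly null sequence whose image tends to $0$ converges strongly.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
a) Let $\omega\ne0$, and suppose that $U_n\rightharpoonup0$ in $X$ and $\|L_\omega U_n\|\to0$. By \eqref{orth}, $|\omega|[U_n]\le\|L_\omega U_n\|$. Lemma~\ref{lem-compact} gives $U_n\to0$ in $L^2$, and hence in $X$. So $L_\omega$ is semi-Fredholm for all $\omega$ in the connected set $\mC\setminus\{0\}$, and its index is constant there. The index is $0$, because $JL_\omega$ is self-adjoint for real $\omega$. If some $\omega_1$ is not a transmission eigenvalue, then $\omega_1\ne0$ and $L_{\omega_1}$ is bijective. Theorem~\ref{thm-rough} then applies.

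b) Let $\omega_*$ be admissible, and let $U\in X$ be such that $\tilde U$ is supported in $B_r$. Proposition~\ref{pro-HS} for $M(x_0)$ gives
\[
\lambda\|\tilde U\|\le C\|(D-\lambda\omega_*\tilde M)\tilde U\|+C\lambda\varrho(r)\|\tilde U\| .
\]
For small $r$ the last term is absorbed. By Lemma~\ref{lem-glue}, \eqref{ray} holds and $L_\omega$ is bijective for some $\omega$. We conclude by Theorem~\ref{thm-rough} and Proposition~\ref{pro-complete}.

c) Let $M_a=\diag(a\eps,a\mu,\heps,\hmu)$. By compactness, $M_a$ satisfies \eqref{comp} for $a$ near $1$. Call such an $a$ \emph{exceptional} if the first alternative holds for $M_a$. In that case take $U_n\in X$ with $\|U_n\|=1$ and $DU_n=n^{-1}M_aU_n$. For every $V\in X$ with $DV=0$, we have $(JM_aU_n,V)=n(U_n,JDV)=0$. A subsequence of $(U_n)$ converges weakly in $X$ to some $U^a$. It converges strongly in $L^2$, by Lemma~\ref{lem-compact} for $M_a$ applied to $U_n-U^a$. Thus
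\[
\|U^a\|=1,\qquad DU^a=0,\qquad (JM_aU^a,V)=0\quad\text{for all }V\in X\text{ with }DV=0 .
\]
Let $a\ne b$ be exceptional. Put $s=(\eps E^a,E^b)+(\mu H^a,H^b)$, and define $\hat s$ likewise for the second medium. The relations $(JM_aU^a,U^b)=(JM_bU^b,U^a)=0$ read $as=\hat s=bs$. Hence $s=\hat s=0$, and $(MU^a,U^b)=0$.

Suppose now that distinct exceptional numbers $a_n$ tend to $1$. The fields $U^{a_n}$ are bounded, pairwise orthogonal for $(M\cdot,\cdot)$, and curl-free, so they tend weakly to $0$ in $X$. Moreover $[U^{a_n}]\le C|a_n-1|\to0$. This contradicts Lemma~\ref{lem-compact}.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{thm-main}~b) and Lemma~\ref{lem-adm}.

\begin{proof}[Proof of Proposition~\ref{pro}]
The sufficiency of the conditions was shown in parts a) and b) of the previous proof. The statement on sectors follows from Lemma~\ref{lem-glue} and discreteness. For the necessity we work in the chart at a point $x_0$, with $\varphi\in C_c^\infty(B_r)$ and $\varphi(0)=1$.

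Suppose that $q_\eps(x_0,\xi)=q_{\heps}(x_0,\xi)$ for a unit vector $\xi$; the case of $\mu,\hmu$ is symmetric. With $\psi$ from the proof of Lemma~\ref{lem-static}, put
\[
u_n=e^{in\xi\cdot y'}\psi(ny_3),\qquad w_n=\frac in\,\xi\times\eps(x_0)\nabla u_n,
\]
and define $\hat u_n,\hat w_n$ likewise. Since $\eps(x_0)\nabla u_n$ is divergence-free, $\nabla\times w_n=\eps(x_0)\nabla u_n$. The tangential part of $w_n$ depends only on $e_3\cdot\eps(x_0)\nabla u_n=-n\sqrt{q_\eps}\,u_n$, so it agrees with that of $\hat w_n$ on $y_3=0$. Hence
\[
\tilde U_n=\big(\nabla(\varphi u_n),\,-i\omega\varphi w_n,\,\nabla(\varphi\hat u_n),\,-i\omega\varphi\hat w_n\big)\in X(\mR^3_+).
\]
For fixed $r$, the norm $\|\tilde U_n\|$ is of order $n^{1/2}$, while $\|(D-\omega M(x_0))\tilde U_n\|=O(n^{-1/2})$. Therefore $\limsup_n\|L_\omega U_n\|/\|U_n\|\le C\varrho(r)$. Letting $r\to0$, we obtain a sequence of unit fields in $L^2$ whose supports shrink to $x_0$ and whose images under $L_\omega$ tend to $0$. This sequence is weakly null in $X$, so $L_\omega$ is not Fredholm.

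Now assume \eqref{ray}. By Lemma~\ref{lem-glue} and what was just proved, \eqref{comp} holds. Suppose that some non-zero $V\in X_+$ satisfies $D_\xi V=\omega_*M(x_0)V$, and let $\tilde U_\lambda=\varphi\,e^{i\lambda\xi\cdot y'}V(\lambda y_3)$. Then $\|\tilde U_\lambda\|$ is of order $\lambda^{-1/2}$, and $\|(D-\lambda\omega_*M(x_0))\tilde U_\lambda\|=O(\lambda^{-1/2})$. Hence
\[
\limsup_{\lambda\to\infty}\frac{\|L_{\lambda\omega_*}U_\lambda\|}{\lambda\|U_\lambda\|}\le C\varrho(r),
\]
which contradicts \eqref{ray} for small $r$. So $\omega_*$ is admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm-ex}}\label{sect-ex}

\begin{proof}[Proof of 1)]
We construct a medium that does not scatter a certain evanescent plane wave at any frequency. Put
\[
w=x_1+ix_2,\qquad\alpha=x_1+x_3,\qquad\rho=1-|w|^2-\alpha^2,\qquad\Omega=\{\rho>0\}.
\]
For a small real $\delta$, define
\[
u_\pm=(1\pm\delta\rho)w,\qquad f=\sqrt{1-\delta^2\rho^2},\qquad\phi=\alpha+ifx_2 .
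\]

\emph{Step 1: the coefficients.} We look for real symmetric matrices with
\begin{equation}\label{const}
\eps\nabla u_+=i\nabla\phi\times\nabla u_-,\qquad\mu\nabla u_-=i\nabla\phi\times\nabla u_+,\qquad\eps_{33}=2,\qquad\mu_{33}=\tfrac12 .
\end{equation}
Let $v,v'\in\mC^3$ be such that $\Re v,\Im v,e_3$ form a basis. A real symmetric matrix that maps $v$ to $v'$ and has a prescribed entry $(3,3)$ exists if and only if $\bar v\cdot v'$ is real, and it is then unique. For small $\delta$ the basis condition holds for $v=\nabla u_\pm$. With $S=i\nabla u_-\times\nabla\bar u_+$, the two products $\bar v\cdot v'$ in \eqref{const} are $\nabla\phi\cdot S$ and $\nabla\phi\cdot\bar S$. Expanding the gradients, we find
\begin{align*}
S&=if^2\nabla w\times\nabla\bar w+if\nabla f\times(w\nabla\bar w-\bar w\nabla w)+i\delta\nabla|w|^2\times\nabla\rho\\
&=2\nabla(fx_1)\times\nabla(fx_2)+i\delta\nabla|w|^2\times\nabla\rho .
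\end{align*}
Thus $\Re S$ is orthogonal to $\nabla\Im\phi=\nabla(fx_2)$. Since $\nabla\rho=-\nabla|w|^2-2\alpha\nabla\alpha$, the vector $\Im S$ is orthogonal to $\nabla\Re\phi=\nabla\alpha$. Both products are therefore real, and \eqref{const} defines $\eps$ and $\mu$ as smooth functions of $(x,\delta)$.

Let $\be=e_1+ie_2$ and $\zeta=\be+e_3$, so that $i\zeta\times\be=ie_3\times\be=\be$. For $\delta=0$ we have $\nabla u_\pm=\be$ and $\nabla\phi=\zeta$, whence
\[
\eps=\diag(1,1,2),\qquad\mu=\diag(1,1,\tfrac12).
\]
In particular, $\eps$ and $\mu$ are positive definite for small $\delta$.

\emph{Step 2: the eigenfunctions.} By \eqref{const}, the fields
\[
E=e^{i\omega\phi}\nabla u_+,\qquad H=-ie^{i\omega\phi}\nabla u_-,\qquad\hE=e^{i\omega\zeta\cdot x}\be,\qquad\hH=-i\hE
\]
solve \eqref{sys} for every $\omega\in\mC$. On $\partial\Omega$ we have $u_\pm=w$ and $\phi=\zeta\cdot x$, so \eqref{bdry} holds too.

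\emph{Step 3: the boundary inequalities.} On the compact set of pairs $(x,\xi)$ with $x\in\partial\Omega$ and $\xi$ a unit tangent vector, consider the functions
\[
q_\eps-1,\qquad1-q_\mu,\qquad Y\xi\cdot\xi-1 .
\]
As $\heps=\hmu=I$, we must show that they are positive for small $\delta>0$. By compactness, it suffices to check that at $\delta=0$ each of them is non-negative and has a positive $\delta$-derivative at its zeros.

Let $\delta=0$ and $\tau=\nu\times\xi$. From $q_m=\operatorname{adj}(m)\tau\cdot\tau$ we get
\[
q_\eps-1=2(1-q_\mu)=\tau_1^2+\tau_2^2 .
\]
This vanishes only if $\tau=\pm e_3$. In that case $\nu_3=0$, and $q_m=\det m_h$ for all $\delta$, where $m_h$ is the upper left $2\times2$ block of $m$. Next, take an orthonormal basis of the tangent plane whose second vector is orthogonal to $e_3$. In this basis the matrices of Remark~\ref{rem-Y} are
\[
\mathsf a=\diag\Big(\frac2{1+\nu_3^2},1\Big),\qquad\mathsf b=\diag(1,2-\nu_3^2),\qquad Y=(\mathsf a\mathsf b)^{1/2}.
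\]
So $Y>I$ unless $\nu=\pm e_3$, where $Y=I$.

It remains to compute the derivatives at $\delta=0$, denoted by a dot. On $\partial\Omega$ we have $\nabla\phi=\zeta$ and $\nabla u_\pm=\be\pm\delta g$, where
\[
g=w\nabla\rho=-2w\,(x_1+\alpha,\,x_2,\,\alpha).
\]
Differentiating \eqref{const} and keeping the first two components gives
\begin{equation}\label{dot}
\dot\eps_h\be=-(i\zeta\times g+g)_\top,\qquad\dot\mu_h=-\dot\eps_h .
\end{equation}

If $\nu_3=0$, then $\alpha=0$, $|w|=1$, $g_3=0$ and $\bar\be\cdot g=-2$. Also $i\bar\be\cdot(\zeta\times g)=ig\cdot(\bar\be\times e_3)=\bar\be\cdot g$. By \eqref{dot}, $\operatorname{tr}\dot\eps_h=\bar\be\cdot\dot\eps_h\be=-2\bar\be\cdot g=4$. Hence $\det\eps_h-1$ and $1-\det\mu_h$ both have derivative $4$.

If $\nu=\pm e_3$, then $x_2=0$, $x_1=-\alpha$ and $2\alpha^2=1$, so $g=e_3$ and $i\zeta\times g=-\be$. By \eqref{dot}, $\dot\eps_h=I$ and $\dot\mu_h=-I$. The entries $\eps_{j3}$ and $\mu_{j3}$, $j=1,2$, are $O(\delta)$ and affect $\mathsf a,\mathsf b$ only at second order. Thus $\mathsf a$, $\mathsf b$ and $Y$ all equal $(1+\delta)I+O(\delta^2)$, and $\dot Y=I$. This proves 1).
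\end{proof}

For the other two examples, $\Omega$ is the unit ball and $\eps,\mu$ are scalar functions of $r=|x|$. Let $\mathcal Y$ be a spherical harmonic of degree $\ell\ge1$, extended homogeneously of degree $0$. For $\omega\ne0$, the fields
\[
E=r^{-1}u(r)\,x\times\nabla\mathcal Y,\qquad H=(i\omega\mu)^{-1}\nabla\times E
\]
solve Maxwell's equations in $\Omega$ if $u=O(r^{\ell+1})$, $u'=O(r^\ell)$ and
\begin{equation}\label{radial}
-\Big(\frac{u'}\mu\Big)'+\frac{\ell(\ell+1)}{\mu r^2}\,u=\omega^2\eps u .
\end{equation}
Their tangential traces are determined by $u(1)$ and $u'(1)/\mu(1)$. Both examples rest on the classical Liouville transformation.

\begin{proof}[Proof of 2)]
Choose a smooth positive function $y$ on $[0,1]$, equal to $1$ near $0$, with $y(1)=1$, $y'(1)=0$, $y''(1)\ne0$ and $|y''|\le y$. Define
\[
f(s)=\Big(\frac1{s^2}-\frac{y''(s)}{2y(s)}\Big)^{-1/2},\qquad r(s)=\exp\Big(-\int_s^1\frac{d\sigma}{f(\sigma)}\Big).
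\]
Then $s\mapsto r(s)$ is a diffeomorphism of $[0,1]$ that is linear near $0$. Put $n=ds/dr=f/r$, $\eps=ny^2$ and $\mu=n/y^2$. These coefficients are smooth and constant near the origin, and $\eps=\mu=f(1)\ne1$ at $r=1$.

For $\omega\neq0$ let $\hat u(s)=s\,j_1(\omega s)$, where $j_1$ is the spherical Bessel function. It solves \eqref{radial} in the vacuum with $\ell=1$. Set $u(r)=\hat u(s)/y(s)$. With primes on $y$ and $\hat u$ denoting derivatives in $s$,
\[
\frac{u'}\mu=y\hat u'-y'\hat u,\qquad\Big(\frac{u'}\mu\Big)'=n(y\hat u''-y''\hat u),\qquad\frac{2u}{\mu r^2}=ny\hat u\Big(\frac2{s^2}-\frac{y''}y\Big).
\]
Hence $u$ solves \eqref{radial} with $\ell=1$, and $(u,u'/\mu)=(\hat u,\hat u')$ at $r=1$. So every $\omega\neq0$ is a transmission eigenvalue, and $0$ always is one.
\end{proof}

\begin{proof}[Proof of 3)]
Let
\[
y=1+\tfrac18(1-r^2)^2,\qquad n=2-r^2+\frac{y''}y,\qquad\eps=ny^2,\qquad\mu=y^{-2}.
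\]
Then $y(1)=1$, $y'(1)=0$, $y''(1)=1$ and $n\ge1/2$, so $(\eps,\mu)=(2,1)$ at $r=1$. With $u=v/y$, equation \eqref{radial} and its vacuum version become
\[
v''=\Big(\frac{\ell(\ell+1)}{r^2}+\frac{y''}y-\omega^2n\Big)v,\qquad\hat v''=\Big(\frac{\ell(\ell+1)}{r^2}-\omega^2\Big)\hat v,
\]
and $(u,u'/\mu)=(v,v')$ at $r=1$. The regular solutions have the form $r^{\ell+1}z(r)$, where
\[
z(r)=1+\int_0^rs^{-2\ell-2}\int_0^s\sigma^{2\ell+2}k(\sigma)z(\sigma)\,d\sigma\,ds
\]
and $k=y''/y-\omega^2n$ or $k=-\omega^2$. Hence $z=1+O(1/\ell)$, uniformly for $r,\omega\in[0,1]$. A number $\omega\in(0,1]$ is a transmission eigenvalue if it is a zero of the real continuous function
\[
W_\ell(\omega)=(v\hat v'-v'\hat v)(1)=\int_0^1\Big(\omega^2(n-1)-\frac{y''}y\Big)v\hat v\,dr .
\]
As $\ell\to\infty$, we have $(2\ell+3)W_\ell(\omega)\to\omega^2-1$. On the other hand, $W_\ell(1)=\int_0^1(1-r^2)v\hat v\,dr>0$ for large $\ell$. So each interval $(\omega,1)$ with $0<\omega<1$ contains a zero of $W_\ell$ once $\ell$ is large, and the eigenvalues accumulate at $1$. The substitution $(E,H,\eps,\mu)\mapsto(H,-E,\mu,\eps)$, made in both media, gives the example with boundary values $(1,2)$.
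\end{proof}

\end{document}
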